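\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PV}{\mathcal{P}_{V}}
\newcommand{\Ie}{\mathcal{I}_{\varepsilon}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{The $B_{2}$ Matrix Weight Function\\
as the Real Part of a Holomorphic Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Dunkl operators of type $B_{2}$, with parameters $k_{0}$, $k_{1}$, define a
Gaussian form on polynomials with values in the $2$-dimensional representation
of the group. Dunkl proved that for $-\frac12<k_{0}\pm k_{1}<\frac12$ this form
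equals $\int_{\R^{2}}f(x)K(x)g(x)^{T}e^{-|x|^{2}/2}dx$, where $K$ is a
positive-definite matrix with explicit hypergeometric entries. A short proof is
given here. The differential equation for $K$ has a solution $\Phi$ which is
holomorphic in the upper half-plane of $u=x_{2}/x_{1}$ and equals the identity
at $u=\ii$, and $2\pi K$ is the real part of its boundary value. No boundary
conditions at the mirrors and no connection formulae are needed. The
normalizing constant, whose evaluation was the subject of a separate paper,
comes from the mean value property.

\smallskip\noindent
\emph{Key words:} matrix Gaussian weight function; Dunkl operators

\noindent
\emph{Mathematics Subject Classification:} 33C52; 42C05; 33C05
\end{abstract}

\section{Introduction}

Polynomials with values in an irreducible representation of a finite reflection
group make up a standard module of the rational Cherednik algebra. This module
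carries an algebraically defined bilinear form, called Gaussian, for which
multiplication by a coordinate is self-adjoint. For the trivial representation
the form is an integral against a product of powers of linear functions. For
other representations the weight has to be a matrix. The first such matrix was
found by Dunkl \cite{D1}, for the symmetry group of the square and its
$2$-dimensional representation. We give a new proof of his theorem, including
the explicit entries, the range of positivity and the normalization.

The argument in \cite{D1} removes a neighborhood of the mirrors, integrates by
parts, and estimates the boundary terms. This yields a condition at each wall of
the fundamental chamber, and the two conditions are matched by hypergeometric
connection formulae. The weight is thereby found up to a constant. The value of
the constant was conjectured in \cite{D1} and established in \cite{D2} by an
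asymptotic analysis of ${}_{3}F_{2}$-sums. The one-parameter dihedral case was
treated in \cite{D3}, again by solving a boundary value problem and then
computing the constant. Shelley-Abrahamson \cite{SA} proved that a weight
exists, as a tempered distribution, for every finite Coxeter group and every
irreducible representation. None of these results is used below.

Our method is to turn the plane $\R^{2}$ through the imaginary angles
$\pm\ii\eps$. The two resulting planes meet the mirrors only at the origin, so
there are no boundary terms, and every reflection interchanges them, so the
difference terms of the Dunkl operators cancel. Several ingredients are
borrowed. The differential system, its hypergeometric solution and the
cancellation of odd terms come from \cite{D1}; they are proved again here.
Lemma~\ref{unique} is a version of a standard characterization, see
\cite[Proposition~4.6]{ES}. Moving a Gaussian integral into the complex domain
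to avoid the mirrors is a known device for scalar weights; Feigin, Halln\"as and
Veselov \cite{FHV} do it by a translation and give earlier references. Finally,
a matrix weight on the circle is classically recovered as the real part of its
Carath\'eodory function \cite[Section~3.9]{DPS}. The observation which appears
to be new is that here this function satisfies the same differential equation as
the weight, so that an initial value problem replaces the boundary value
problem.

Section~\ref{general} has the definitions and the characterization of the
Gaussian form. In Section~\ref{group} the form for $B_{2}$ is written as an
integral over the two planes, for all parameter values. In Section~\ref{weight}
we return to the real plane, compute the entries of the weight and arrive at the
main result, Theorem~\ref{main}.

\section{General results}\label{general}

Vectors are written as rows, and $\langle x,y\rangle:=\sum_{i}x_{i}y_{i}$, also
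for complex vectors. Let $W$ be a finite reflection group on $\R^{N}$ with
positive roots $R_{+}$, reflections
$x\sigma_{v}:=x-2\langle x,v\rangle v/|v|^{2}$, and a real $W$-invariant
multiplicity function $\kappa$. Let $\tau$ be an irreducible representation of
$W$ by orthogonal matrices on $V=\R^{n}$, with standard basis $\{e_{j}\}$. The
space of polynomial maps $f=\sum_{j}f_{j}e_{j}\colon\R^{N}\to V$ is denoted by
$\PV$. The group acts by $wf(x):=f(xw)\tau(w)^{-1}$, and the Dunkl operators are
\begin{equation}\label{defD}
\D_{i}f(x):=\partial_{i}f(x)+\sum_{v\in R_{+}}\kappa(v)v_{i}
\frac{f(x)-f(x\sigma_{v})}{\langle x,v\rangle}\tau(\sigma_{v}).
\end{equation}
From the general theory \cite{DO} we take only that the $\D_{i}$ commute and
that they are $W$-equivariant; the latter is used in the form
$\sigma_{v}\D_{v}=-\D_{v}\sigma_{v}$, where $\D_{v}:=\sum_{i}v_{i}\D_{i}$. With
$\Delta_{\kappa}:=\sum_{i}\D_{i}^{2}$ the basic form and the \emph{Gaussian}
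form are
\[
\langle f,g\rangle_{\tau}:=\sum_{j}\big\langle e_{j},
(f_{j}(\D_{1},\ldots,\D_{N})g)(0)\big\rangle,\qquad
\langle f,g\rangle_{G}:=\big\langle e^{\Delta_{\kappa}/2}f,
e^{\Delta_{\kappa}/2}g\big\rangle_{\tau}.
\]
The exponential series terminate because $\Delta_{\kappa}$ lowers degrees.

Formula \eqref{defD} gives
$[\D_{j},x_{i}]=\delta_{ij}+2\sum_{v}\kappa(v)v_{i}v_{j}|v|^{-2}\sigma_{v}$.
Hence
\[
[\Delta_{\kappa},x_{i}]=2\D_{i}+2\sum_{v\in R_{+}}\kappa(v)\frac{v_{i}}{|v|^{2}}
(\D_{v}\sigma_{v}+\sigma_{v}\D_{v})=2\D_{i},
\]
and therefore
\begin{equation}\label{expx}
e^{-\Delta_{\kappa}/2}x_{i}=(x_{i}-\D_{i})e^{-\Delta_{\kappa}/2}.
\end{equation}

\begin{lemma}\label{unique}
Suppose $B$ is a symmetric bilinear form on $\PV$ with
$B(e_{j},e_{l})=\delta_{jl}$ and
\begin{equation}\label{adj}
B(x_{i}f,g)=B(\D_{i}f,g)+B(f,\D_{i}g)
\end{equation}
for all $i$ and all $f,g\in\PV$. Then $B=\langle\cdot,\cdot\rangle_{G}$.
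\end{lemma}

\begin{proof}
Set $B'(f,g):=B(e^{-\Delta_{\kappa}/2}f,e^{-\Delta_{\kappa}/2}g)$. By
\eqref{expx} and \eqref{adj}, $B'(x_{i}f,g)=B'(f,\D_{i}g)$. In particular
$B'(e_{j},x_{i}h)=B'(\D_{i}e_{j},h)=0$, so that
$B'(e_{j},h)=\langle e_{j},h(0)\rangle$ for every $h\in\PV$. Thus
$B'(f,g)=\sum_{j}B'(e_{j},f_{j}(\D)g)=\langle f,g\rangle_{\tau}$.
\end{proof}

\section{The group $B_{2}$}\label{group}

From now on $N=2$, $V=\R^{2}$ and $\tau(w)=w$. The positive roots $(1,-1)$,
$(1,1)$ have multiplicity $k_{0}$ and reflections $\sigma_{12}^{+}$,
$-\sigma_{12}^{+}$. The positive roots $(0,1)$, $(1,0)$ have multiplicity
$k_{1}$ and reflections $\sigma_{2}$, $-\sigma_{2}$. Here
\[
\sigma_{12}^{+}:=\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad
\sigma_{2}:=\begin{bmatrix}1&0\\0&-1\end{bmatrix}.
\]
Define symmetric matrices $A_{1}(x)$, $A_{2}(x)$ by
\[
\omega=A_{1}dx_{1}+A_{2}dx_{2}:=\sum_{v\in R_{+}}\kappa(v)\sigma_{v}\,
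d\log\langle x,v\rangle .
\]
In terms of $u:=x_{2}/x_{1}$ we have
$\omega=k_{1}\sigma_{2}\,d\log u+k_{0}\sigma_{12}^{+}\,d\log\frac{1-u}{1+u}
=A(u)\,du$, where
\[
A(u):=\frac{k_{1}}{u}\sigma_{2}-\frac{2k_{0}}{1-u^{2}}\sigma_{12}^{+}.
\]
The poles of $A$ are real and each half-plane is simply connected, so the linear
initial value problem
\begin{equation}\label{ivp}
\frac{d\Phi}{du}=A\Phi+\Phi A,\qquad\Phi(\ii)=\Phi(-\ii)=I
\end{equation}
has exactly one holomorphic $2\times2$ matrix solution on $\C\setminus\R$. Let
$U$ be the set of $x\in\C^{2}$ which are not complex multiples of real vectors,
that is, $x_{1}\neq0$ and $x_{2}/x_{1}\notin\R$. It is $W$-invariant and no
$\langle x,v\rangle$ vanishes on it. Write $\Phi(x):=\Phi(x_{2}/x_{1})$ for
$x\in U$. Each of the two components of $U$ meets the cone
$\langle x,x\rangle=0$, so $\Phi$ is the only holomorphic function on $U$ such
that
\begin{equation}\label{pde}
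d\Phi=\omega\Phi+\Phi\omega,\qquad
\Phi(x)=I\ \text{ when }\langle x,x\rangle=0.
\end{equation}

\begin{lemma}\label{sym}
For $x\in U$ and $w\in W$
\[
\Phi(x)^{T}=\Phi(x),\qquad\Phi(\overline{x})=\overline{\Phi(x)},\qquad
\Phi(xw)=w^{-1}\Phi(x)w.
\]
\end{lemma}

\begin{proof}
The form $\omega$ is symmetric and has real coefficients. Its pullback under
$x\mapsto xw$ is $w^{-1}\omega w$, because $\sigma_{vw}=w^{-1}\sigma_{v}w$.
Hence $\Phi(x)^{T}$, $\overline{\Phi(\overline{x})}$ and $w\Phi(xw)w^{-1}$ all
satisfy \eqref{pde}.
\end{proof}

The rotation through the angle $\ii\eps$ is
\[
\rho_{\eps}:=\begin{bmatrix}\cosh\eps&\ii\sinh\eps\\
-\ii\sinh\eps&\cosh\eps\end{bmatrix}.
\]
It satisfies $\rho_{\eps}^{T}\rho_{\eps}=I$,
$\overline{\rho_{\eps}}=\rho_{-\eps}$ and
$\rho_{\eps}\sigma_{v}=\sigma_{v}\rho_{-\eps}$. If $y=r(\cos\theta,\sin\theta)$
then $y\rho_{\eps}=r(\cos\phi,\sin\phi)$ with $\phi=\theta+\ii\eps$, and this
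point lies in $U$ when $r>0$ and $\eps\neq0$. Fix $\eps>0$ and set
\[
\Ie[h]:=\frac{1}{4\pi}\int_{\R^{2}}\big\{h(y\rho_{\eps})+h(y\rho_{-\eps})\big\}
e^{-|y|^{2}/2}dy .
\]
Here $h$ is any finite sum of holomorphic functions on $U$ which are homogeneous
of degrees $\geq-1$. Polar coordinates show that the integral converges
absolutely.

\begin{lemma}\label{rules}
The functional $\Ie$ has the following properties.
\begin{enumerate}\itemsep=0pt
\item[\rm(a)] If $h(x\sigma_{v})=-h(x)$ for some $v\in R_{+}$ then $\Ie[h]=0$.
\item[\rm(b)] If all the degrees occurring in $h$ are $\geq0$ then
$\Ie[\partial_{i}h]=\Ie[x_{i}h]$.
\item[\rm(c)] $\Ie[\Phi]=I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The substitution $y\mapsto y\sigma_{v}$ changes $h(y\rho_{\eps})$ to
$h(y\rho_{-\eps}\sigma_{v})=-h(y\rho_{-\eps})$.

(b) For $\rho=\rho_{\pm\eps}$ the relation $\rho^{T}\rho=I$ and the chain rule
give
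\[
(\partial_{i}h-x_{i}h)(y\rho)\,e^{-|y|^{2}/2}
=\sum_{j=1}^{2}\rho_{ji}\frac{\partial}{\partial y_{j}}
\Big(h(y\rho)e^{-|y|^{2}/2}\Big).
\]
The function being differentiated is smooth on $\R^{2}\setminus\{0\}$, bounded
near $0$ and rapidly decreasing. By the divergence theorem the right side has
integral zero.

(c) We have $\tan(\theta+\ii\eps)=\ii\frac{1-\zeta}{1+\zeta}$ with
$\zeta=e^{-2\eps}e^{2\ii\theta}$. The function
$\Phi\big(\ii\frac{1-\zeta}{1+\zeta}\big)$ is holomorphic for $|\zeta|<1$, so by
the mean value property
\[
\int_{0}^{2\pi}\Phi(\tan(\theta+\ii\eps))\,d\theta=2\pi\Phi(\ii)=2\pi I.
\]
The integral with $-\eps$ is the complex conjugate of this one, and
$\int_{0}^{\infty}re^{-r^{2}/2}dr=1$.
\end{proof}

\begin{proposition}\label{contour}
For all real $k_{0}$, $k_{1}$, all $\eps>0$ and all $f,g\in\PV$
\[
\langle f,g\rangle_{G}=\Ie\big[f\Phi g^{T}\big].
\]
\end{proposition}

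\begin{proof}
Denote the right side by $B(f,g)$. It is real and symmetric by Lemma~\ref{sym},
and $B(e_{j},e_{l})=\delta_{jl}$ by Lemma~\ref{rules}(c). Equations \eqref{pde}
and \eqref{defD} say that
\begin{gather*}
\partial_{i}\big(f\Phi g^{T}\big)=(\partial_{i}f+fA_{i})\Phi g^{T}
+f\Phi(\partial_{i}g+gA_{i})^{T},\\
\partial_{i}f+fA_{i}=\D_{i}f+\sum_{v\in R_{+}}\kappa(v)v_{i}
\frac{f(x\sigma_{v})\sigma_{v}}{\langle x,v\rangle}.
\end{gather*}
Put $h_{v}(x):=f(x\sigma_{v})\sigma_{v}\Phi(x)g(x)^{T}$. By Lemma~\ref{sym},
$h_{v}(x\sigma_{v})=f(x)\Phi(x)\sigma_{v}g(x\sigma_{v})^{T}$, and so
\[
\partial_{i}\big(f\Phi g^{T}\big)=(\D_{i}f)\Phi g^{T}+f\Phi(\D_{i}g)^{T}
+\sum_{v\in R_{+}}\kappa(v)v_{i}
\frac{h_{v}(x)+h_{v}(x\sigma_{v})}{\langle x,v\rangle}.
\]
Apply $\Ie$. The term indexed by $v$ is odd under $\sigma_{v}$ and contributes
nothing, by Lemma~\ref{rules}(a). The left side becomes $B(x_{i}f,g)$, by
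Lemma~\ref{rules}(b). This proves \eqref{adj}, and Lemma~\ref{unique} applies.
\end{proof}

\section{The Gaussian-type weight function}\label{weight}

Up to the end of the proof of Theorem~\ref{main} we assume
$\mu:=\max(|k_{0}|,|k_{1}|)<\frac12$. This holds whenever
$-\frac12<k_{0}\pm k_{1}<\frac12$. The solution of \eqref{ivp} in the upper
half-plane continues analytically across $\R\setminus\{0,\pm1\}$. Thus on
$\Omega:=\{x\in\R^{2}:x_{1}x_{2}(x_{1}^{2}-x_{2}^{2})\neq0\}$ we can define
\begin{equation}\label{defK}
K(x):=\frac{1}{2\pi}\operatorname{Re}\Phi\Big(\frac{x_{2}}{x_{1}}+\ii0\Big)
=\lim_{\eps\to0_{+}}\frac{\Phi(x\rho_{\eps})+\Phi(x\rho_{-\eps})}{4\pi}.
\end{equation}
The matrix $K$ is homogeneous of degree zero. By Lemma~\ref{sym} it is symmetric
and $K(xw)=w^{-1}K(x)w$ for $w\in W$.

\begin{proposition}\label{real}
The matrix $K$ is locally integrable on $\R^{2}$, and for $f,g\in\PV$
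\begin{equation}\label{formula}
\langle f,g\rangle_{G}=\int_{\R^{2}}f(x)K(x)g(x)^{T}e^{-|x|^{2}/2}dx .
\end{equation}
\end{proposition}

\begin{proof}
Let $\theta_{v}\in\{0,\frac{\pi}{4},\frac{\pi}{2},\frac{3\pi}{4}\}$ be the angle
of the mirror $v^{\perp}$. For $\operatorname{Im}\phi>0$ the function
$\Psi(\phi):=\Phi(\tan\phi)$ satisfies
\[
\Psi'=\sum_{v\in R_{+}}\kappa(v)\cot(\phi-\theta_{v})
(\sigma_{v}\Psi+\Psi\sigma_{v}),
\]
so it extends continuously to the real points outside $\frac{\pi}{4}\mathbb{Z}$.
At a point $\theta_{0}\in\frac{\pi}{4}\mathbb{Z}$ exactly one of the cotangents
has a pole. In the half-disk $0<|\phi-\theta_{0}|\leq\frac12$,
$\operatorname{Im}\phi\geq0$, we therefore have, in the operator norm,
\[
\|\Psi'(\phi)\|\leq\Big(\frac{2\mu}{|\phi-\theta_{0}|}+C\Big)\|\Psi(\phi)\|.
\]
Gronwall's inequality, applied inward along the radii, gives
$\|\Psi(\phi)\|\leq C'|\phi-\theta_{0}|^{-2\mu}$ there. Consequently
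\[
\|\Psi(\theta+\ii\eps)\|\leq
C''\operatorname{dist}\big(\theta,\tfrac{\pi}{4}\mathbb{Z}\big)^{-2\mu},
\qquad0\leq\theta\leq2\pi,\quad0<\eps\leq1,
\]
and the same bound holds for the conjugate $\Phi(\tan(\theta-\ii\eps))$. The
bound is integrable in $\theta$ since $2\mu<1$. Now let $\eps\to0_{+}$ in
Proposition~\ref{contour} and use dominated convergence.
\end{proof}

It remains to find the entries of $K$. Write $F={}_{2}F_{1}$. For $k=\pm k_{1}$
and $0<u<1$ let
\begin{align*}
p_{k}(u)&:=u^{k}\big(1-u^{2}\big)^{-k_{0}}
F\big({-k_{0}},\tfrac12-k_{0}+k;\tfrac12+k;u^{2}\big),\\
q_{k}(u)&:=-\frac{k_{0}}{\frac12+k}u^{k+1}\big(1-u^{2}\big)^{-k_{0}}
F\big(1-k_{0},\tfrac12-k_{0}+k;\tfrac32+k;u^{2}\big),
\end{align*}
and
\[
L:=\begin{bmatrix}p_{k_{1}}&q_{k_{1}}\\q_{-k_{1}}&p_{-k_{1}}\end{bmatrix},
\qquad
S(k):=\frac{\Gamma\big(\frac12+k\big)^{2}}
{\Gamma\big(\frac12+k+k_{0}\big)\Gamma\big(\frac12+k-k_{0}\big)}.
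\]
The matrix $L$ is the one in \cite[Section~5]{D1}. Put $c:=\frac12+k>0$ and
$s:=u^{2}/(u^{2}-1)$. Pfaff's transformation
$F(\alpha,\beta;\gamma;u^{2})=(1-u^{2})^{-\alpha}F(\alpha,\gamma-\beta;\gamma;s)$
\cite[15.8.1]{NIST} shows that
\begin{gather}
p_{k}=u^{k}a(s),\qquad q_{k}=u^{k+1}(1-s)b(s),\label{pq}\\
a(s):=F(-k_{0},k_{0};c;s),\qquad
b(s):=-\frac{k_{0}}{c}F(1-k_{0},1+k_{0};c+1;s).\nonumber
\end{gather}
If $\operatorname{Im}u>0$ then $s\notin[1,\infty)$. So \eqref{pq}, with
principal branches, continues $L$ to the upper half-plane.

\begin{lemma}\label{solL}
The matrix $L$ satisfies $L'=LA$ and $\det L=1$.
\end{lemma}

\begin{proof}
Termwise differentiation gives $a'=k_{0}b$. The hypergeometric equation
$s(1-s)a''+(c-s)a'+k_{0}^{2}a=0$ then gives $s(1-s)b'+(c-s)b=-k_{0}a$ (which is
trivial if $k_{0}=0$). Since $u\frac{ds}{du}=2s(1-s)$, $u^{2}(1-s)=-s$ and
$1-s=1/(1-u^{2})$, we find
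\begin{align*}
up_{k}'-kp_{k}&=2k_{0}u^{k}s(1-s)b=-\frac{2k_{0}u}{1-u^{2}}q_{k},\\
uq_{k}'+kq_{k}&=2u^{k+1}(1-s)\big\{s(1-s)b'+(c-s)b\big\}
=-\frac{2k_{0}u}{1-u^{2}}p_{k}.
\end{align*}
For $k=k_{1}$ and $k=-k_{1}$ these are the two rows of $L'=LA$. The determinant
is constant because $\operatorname{tr}A=0$, and it tends to $1$ as $u\to0_{+}$.
\end{proof}

Set $M:=L(\ii)L(\ii)^{T}$, so that $\det M=1$. By Lemma~\ref{solL} the matrix
$L^{T}M^{-1}L$ solves the differential equation in \eqref{ivp}, and it equals
$I$ at $u=\ii$. Hence
\begin{equation}\label{PhiL}
\Phi(u)=L(u)^{T}M^{-1}L(u),\qquad\operatorname{Im}u>0.
\end{equation}
The next computation follows the pattern of the classical proofs of Legendre's
relation and of Elliott's extension of it (see \cite[Section~3.2]{AAR}).

\begin{lemma}\label{valM}
The entry $M_{12}=M_{21}$ has real part zero, and
\[
M_{11}=e^{\ii\pi k_{1}}S(k_{1}),\qquad M_{22}=e^{-\ii\pi k_{1}}S(-k_{1}).
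\]
\end{lemma}

\begin{proof}
At $u=\ii$ we have $s=\frac12$, so $p_{k}(\ii)\in e^{\ii\pi k/2}\R$ and
$q_{k}(\ii)\in\ii e^{\ii\pi k/2}\R$. It follows that
$M_{12}=(p_{k_{1}}q_{-k_{1}}+q_{k_{1}}p_{-k_{1}})(\ii)\in\ii\R$.

The matrix $A$ is symmetric and $u^{-2}A(-1/u)=-A(u)$. Thus $L(u)L(-1/u)^{T}$
has derivative zero in the upper half-plane, and its value at $u=\ii$ is $M$.
Take $u=\ii t$ with $t>0$. The values of $s$ at $\ii t$ and $\ii/t$ are
$s=t^{2}/(1+t^{2})$ and $1-s$. By \eqref{pq} the entries $M_{11}$ (for
$k=k_{1}$) and $M_{22}$ (for $k=-k_{1}$) equal
\[
e^{\ii\pi k}\big\{a(s)a(1-s)-s(1-s)b(s)b(1-s)\big\}
\qquad\text{for every }s\in(0,1).
\]
Let $s\to0_{+}$. The Taylor coefficients of $b$ are $O(n^{-c})$ by Stirling's
formula, so they tend to zero and hence $sb(1-s)\to0$. Also $a(0)=1$, and
$a(1-s)\to\Gamma(c)^{2}/(\Gamma(c+k_{0})\Gamma(c-k_{0}))=S(k)$ by Gauss's sum
\cite[15.4.20]{NIST}, which applies since $c>0$.
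\end{proof}

\begin{theorem}[Dunkl \cite{D1,D2}]\label{main}
Suppose $|k_{0}|,|k_{1}|<\frac12$. Then \eqref{formula} holds for all
$f,g\in\PV$, where $K$ is the locally integrable matrix function determined by
$K(xw)=w^{-1}K(x)w$, $w\in W$, and
\begin{gather*}
K(x)=L(u)^{T}\begin{bmatrix}d_{1}&0\\0&d_{2}\end{bmatrix}L(u),\qquad
0<x_{2}<x_{1},\quad u=\frac{x_{2}}{x_{1}},\\
d_{1}=\frac{\cos\pi k_{1}}{2\pi}S(-k_{1}),\qquad
d_{2}=\frac{\cos\pi k_{1}}{2\pi}S(k_{1}).
\end{gather*}
This matrix is positive-definite on $\Omega$ if and only if
$-\frac12<k_{0}\pm k_{1}<\frac12$. Up to null sets it is the only locally
integrable matrix function, positively homogeneous of degree zero, for which
\eqref{formula} holds.
\end{theorem}

\begin{proof}
Let $K$ be given by \eqref{defK}. Its covariance was noted there, and
Proposition~\ref{real} gives integrability and \eqref{formula}. Since $L$ is
real on $0<u<1$, equation \eqref{PhiL} yields
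$K=\frac{1}{2\pi}L^{T}(\operatorname{Re}M^{-1})L$. By Lemma~\ref{valM}
\[
\operatorname{Re}M^{-1}
=\operatorname{Re}\begin{bmatrix}M_{22}&-M_{12}\\-M_{12}&M_{11}\end{bmatrix}
=\cos\pi k_{1}\begin{bmatrix}S(-k_{1})&0\\0&S(k_{1})\end{bmatrix},
\]
which is the stated formula.

If $|k_{0}|+|k_{1}|<\frac12$ then the four numbers $\frac12\pm k_{0}\pm k_{1}$
are positive and $d_{1},d_{2}>0$. Otherwise one of these numbers lies in
$(-\frac12,0]$ and the other three are positive, so one of $d_{1}$, $d_{2}$ is
$\leq0$. As $\det L=1$ this settles the positivity. Finally, the difference of
two homogeneous weights satisfying \eqref{formula} is orthogonal on the unit
circle to every $\cos^{m}\theta\sin^{n}\theta$, and so vanishes almost
everywhere.
\end{proof}

In \cite{D1} the coefficients $d_{1}$, $d_{2}$ appear as
$c(k_{0},k_{1})S(\mp k_{1})/\cos\pi k_{0}$. The theorem thus contains the value
$c(k_{0},k_{1})=\frac{1}{2\pi}\cos\pi k_{0}\cos\pi k_{1}$, which is the main
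result of \cite{D2}. It also gives the range of positivity of the forms, without
the construction of an orthogonal basis.

\begin{corollary}
For real $k_{0}$, $k_{1}$ the forms $\langle\cdot,\cdot\rangle_{\tau}$ and
$\langle\cdot,\cdot\rangle_{G}$ are positive-definite if and only if
$-\frac12<k_{0}\pm k_{1}<\frac12$.
\end{corollary}

\begin{proof}
The two forms are equivalent under the bijection $e^{\Delta_{\kappa}/2}$, and
the condition is sufficient by Theorem~\ref{main}. For the converse take
$f(x)=xw$ with $w\in W$. Then
$\D_{i}f=e_{i}w+2\sum_{v}\kappa(v)v_{i}|v|^{-2}vw\sigma_{v}$ and
\[
\langle f,f\rangle_{\tau}=\sum_{i=1}^{2}\langle e_{i}w,\D_{i}f\rangle
=2+2\sum_{v\in R_{+}}\kappa(v)\frac{\langle vw,vw\sigma_{v}\rangle}{|v|^{2}}.
\]
For $w=I$, $\sigma_{2}$, $\sigma_{12}^{+}$, $\sigma_{2}\sigma_{12}^{+}$ this
takes the four values $2(1\pm2k_{0}\pm2k_{1})$.
\end{proof}

\section{Closing remarks}

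Proposition~\ref{contour} places no restriction on the real parameters, so it
represents the Gaussian form also outside the range of Theorem~\ref{main}. Its
proof depends on two features of the example. The first is
$\sum_{v}\kappa(v)\tau(\sigma_{v})=0$, which makes $\omega$ a form in the single
variable $u$. The second is that the singular points in $u$ are real, so that
neither half-plane has monodromy. Both are present for every $2$-dimensional
irreducible representation of a dihedral group, including the two-parameter
cases left out of \cite{D3}; we have not worked out the entries of the weight
for those groups. The mean value argument is special to two variables, and we do
not know a substitute for it in higher rank.

\begin{thebibliography}{99}
\footnotesize\itemsep=0pt

\bibitem{AAR}
Andrews G.E., Askey R., Roy R., Special functions, \textit{Encyclopedia of
Mathematics and its Applications}, Vol.~71, Cambridge University Press,
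Cambridge, 1999.

\bibitem{DPS}
Damanik D., Pushnitski A., Simon B., The analytic theory of matrix orthogonal
polynomials, \textit{Surv. Approx. Theory} \textbf{4} (2008), 1--85,
arXiv:0711.2703.

\bibitem{D1}
Dunkl C.F., Vector-valued polynomials and a matrix weight function with
$B_{2}$-action, \textit{SIGMA} \textbf{9} (2013), 007, 23~pages,
arXiv:1210.1177.

\bibitem{D2}
Dunkl C.F., Vector-valued polynomials and a matrix weight function with
$B_{2}$-action.~II, \textit{SIGMA} \textbf{9} (2013), 043, 11~pages,
arXiv:1302.3632.

\bibitem{D3}
Dunkl C.F., Vector polynomials and a matrix weight associated to dihedral
groups, \textit{SIGMA} \textbf{10} (2014), 044, arXiv:1306.6599.

\bibitem{DO}
Dunkl C.F., Opdam E.M., Dunkl operators for complex reflection groups,
\textit{Proc. London Math. Soc.} \textbf{86} (2003), 70--108, math.RT/0108185.

\bibitem{ES}
Etingof P., Stoica E., Unitary representations of rational Cherednik algebras
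(with an appendix by S.~Griffeth), \textit{Represent. Theory} \textbf{13}
(2009), 349--370, arXiv:0901.4595.

\bibitem{FHV}
Feigin M.V., Halln\"as M.A., Veselov A.P., Baker--Akhiezer functions and
generalised Macdonald--Mehta integrals, \textit{J.~Math. Phys.} \textbf{54}
(2013), 052106, arXiv:1210.5270.

\bibitem{NIST}
Olver F.W.J., Lozier D.W., Boisvert R.F., Clark C.W. (Editors), NIST handbook of
mathematical functions, Cambridge University Press, Cambridge, 2010.

\bibitem{SA}
Shelley-Abrahamson S., The Dunkl weight function for rational Cherednik
algebras, arXiv:1803.00440.

\end{thebibliography}
\end{document}
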